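\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\sm}{\mathsf m}
\newcommand{\sh}{\mathsf h}
\newcommand{\sT}{\mathsf T}
\newcommand{\bo}{\mathbf o}
\newcommand{\be}{\mathbf e}
\newcommand{\oh}{o_{\mathsf h}(1)}
\newcommand{\osc}{\operatorname{osc}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Inhomogeneous LPP and the Gumbel law at focal points]{Geometric Last Passage Percolation with an Arbitrary Analytic Profile\\ and the Gumbel Law at Focal Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider last passage percolation with geometric weights whose parameters follow an arbitrary real-analytic macroscopic profile. We assume no product structure, and neither uniqueness nor non-degeneracy of the macroscopic geodesic. Our main result concerns endpoints at which the characteristics from the origin focus. There the passage time exceeds its law of large numbers by an explicit multiple of $N^{1/3}(\log N)^{2/3}$ and fluctuates only on the scale $(N/\log N)^{1/3}$. The limit is the Gumbel law, or a maximum of independent Gumbel variables in the case of an exact tie. At all other endpoints the scale is $N^{1/3}$, and the limit is a functional of the directed landscape. The Tracy--Widom theorem of Byun, Jung and Simm is the case of an exponential profile.
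\end{abstract}

\maketitle

\section{Introduction}

Last passage percolation (LPP) with geometric weights is one of the few growth models whose fluctuations can be computed. For i.i.d.\ weights, Johansson \cite{Joh00} proved that the passage time across a rectangle of size $N$ has Tracy--Widom fluctuations of order $N^{1/3}$. The model remains exactly solvable when the parameter at the site $(i,j)$ is a product $x_iy_j$, and limit theorems are known for several such environments; see e.g.\ \cite{BP08,Em16}. Recently, Byun, Jung and Simm \cite[Theorem~2.1]{BJS26} used a duality with the $q$-deformed Jacobi unitary ensemble to prove the Tracy--Widom limit for the macroscopic profile $\alpha^2e^{-\lambda(u+v)}$.

For a profile that is not a product, no exact formula is available. The law of large numbers is given by a variational problem over increasing curves \cite{DZ95,RT08,Cal15}, but we know of no published limit law in this setting. In the physics literature, Barraquand, Le Doussal and Rosso \cite{BLR20} related growth in a time-dependent environment to the KPZ equation in a quadratic potential. This suggests what to expect near a non-degenerate maximising curve. A general profile can, however, also act as a lens, so that a whole family of almost optimal curves meets again at the endpoint. We therefore ask the following.
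\begin{center}
\emph{What replaces the Tracy--Widom law for an arbitrary profile and an arbitrary endpoint?}
\end{center}

We answer this question for analytic profiles. Our principal result, Theorem~\ref{Thm_focal}, treats the focal endpoints. For instance, if the maximising curve is unique and the focusing is quartic, then the passage time is
\[
a_N+\sigma\,(N/\log N)^{1/3}\,\mathcal G_N,\qquad a_N=N\Omega+\big(\tfrac14+o(1)\big)\,\sigma N^{1/3}(\log N)^{2/3},
\]
where $a_N$ is deterministic and $\mathcal G_N$ converges to a standard Gumbel variable. Theorem~\ref{Thm_regular} completes the list by treating the remaining endpoints. It contains \cite[Theorem~2.1]{BJS26}.

At a focal point, polynomially many disjoint tubes compete for the geodesic. This explains the factor $(\log N)^{2/3}$, which also governs the maximum of the Airy process \cite{BB24}. A limit law requires more, namely the ratio of the upper tail probabilities of one tube at two nearby levels, up to a factor $1+o(1)$. Comparison with solvable models gives us only the logarithms of these probabilities. To obtain the ratio, we cut the tube into slabs and use the subadditivity of entropy to show that, given the rare event, a typical slab has to reach a prescribed height. We then resample that slab. Ehrhard's inequality \cite{Ehr83}, applied to the Airy sheet, turns logarithmic asymptotics into a ratio limit. The concavity property that we use was employed for small deviations in \cite{PV18}.

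\smallskip
The paper is arranged as follows. Section~\ref{S_model} states the results, and Section~\ref{S_var} treats the variational problem. Section~\ref{S_prod} concerns product environments, which we use in Section~\ref{S_loc} to localise geodesics. The two theorems are proved in Sections~\ref{S_focal} and~\ref{S_reg}.

\section{Last passage percolation with a general profile}\label{S_model}

\subsection{The model and its maximisers}

Fix $\gamma>0$ and let $\mathcal R=[0,\gamma]\times[0,1]$, with corners $\bo=(0,0)$ and $\be=(\gamma,1)$. Let $P:\mathcal R\to(0,1)$ be real-analytic up to the boundary. Let $\omega_{ij}$ be independent, with
\[
\PP(\omega_{ij}=a)=(1-\varrho_{ij})\varrho_{ij}^{\,a}\quad(a=0,1,\dots),\qquad \varrho_{ij}=P(i/N,j/N)+O(1/N)
\]
uniformly in $i,j$. The passage time $G_N$ is the largest total weight of an up-right path from $(1,1)$ to $(\lfloor\gamma N\rfloor,N)$.

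Put $\sm(\xi)=e^\xi/(1-e^\xi)$ for $\xi<0$. The shape function of the homogeneous model \cite{Joh00} is
\begin{equation}\label{def g}
g_\varrho(\dot u,\dot v)=\frac{\varrho(\dot u+\dot v)+2\sqrt{\varrho\dot u\dot v}}{1-\varrho}
=\inf_{\xi+\eta=\log\varrho}\big\{\dot u\,\sm(\xi)+\dot v\,\sm(\eta)\big\}.
\end{equation}
For a non-decreasing curve $\Gamma=(u,v)$, parametrised by $s=u+v$, let $J(\Gamma)=\int g_{P(\Gamma)}(\dot u,\dot v)\,ds$. Let $\Omega(a,b)$ be the supremum of $J$ over curves from $a$ to $b$, and let $\Omega=\Omega(\bo,\be)$. Unless other endpoints are named, a \emph{maximiser} is a curve from $\bo$ to $\be$ with $J=\Omega$. The best value among curves through $\mathbf q_r=(\frac\gamma2+r,\frac12-r)$ is
\[
\Psi(r)=\Omega(\bo,\mathbf q_r)+\Omega(\mathbf q_r,\be).
\]

\begin{prop}\label{Prop_order}
There are finitely many maximisers. Each is an analytic curve with $\dot u,\dot v>0$. If it passes through $\mathbf q_{r_0}$, then there is an integer $k\ge1$, called its \emph{order}, such that $\Omega-\Psi(r)\asymp|r-r_0|^{2k}$ near $r_0$.
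\end{prop}

We call $\be$ \emph{focal} if some maximiser has order $k\ge2$. Along a maximiser, let $(\xi,\eta)$ attain the infimum in \eqref{def g}, so that
\begin{equation}\label{def xi}
\xi+\eta=\log P,\qquad \sm'(\xi)\,\dot u=\sm'(\eta)\,\dot v .
\end{equation}
We measure time along the curve by $dt=\frac12\sm''(\xi)\,du+\frac12\sm''(\eta)\,dv$, and we write $\sT$ for its total duration.

\subsection{Main results}

To a maximiser of order $k\ge2$ we attach the constants
\[
\mathfrak c=\sT^{1/3}\Big(\frac{k-1}{4k}\Big)^{2/3},\qquad \mathfrak b=\Big(\frac{k\,\sT}{2(k-1)}\Big)^{1/3}.
\]
The maximisers with the largest value $\mathfrak c_*$ of $\mathfrak c$ are called \emph{leading}.

\begin{thm}[\textbf{Gumbel fluctuations at a focal point}]\label{Thm_focal}
Suppose that $\be$ is focal. Then as $N\to\infty$,
\begin{equation}\label{first order}
\frac{G_N-N\Omega}{N^{1/3}(\log N)^{2/3}}\to\mathfrak c_*
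\end{equation}
in probability. Let $a_N=\min\{a:\PP(G_N\le a)\ge e^{-1}\}$. If all leading maximisers have the same order, in particular if the maximiser is unique, then they have the same $\mathfrak b$, and for $x\in\R$,
\begin{equation}\label{Gumbel}
\lim_{N\to\infty}\PP\bigg[\frac{G_N-a_N}{\mathfrak b\,(N/\log N)^{1/3}}\le x\bigg]=\exp(-e^{-x}).
\end{equation}
In general, there are $\theta_{i,N}\ge0$ with sum one, indexed by the leading maximisers, such that
\begin{equation}\label{Gumbel general}
\PP\bigg[\frac{G_N-a_N}{(N/\log N)^{1/3}}\le x\bigg]=\exp\Big(-\sum_i\theta_{i,N}\,e^{-x/\mathfrak b_i}\Big)+o(1).
\end{equation}
\end{thm}

For the other endpoints we need the directed landscape $\cL$ of \cite{DOV22}. The length $\|\pi\|$ of a continuous path $\pi$ is the infimum of $\sum_l\cL(\pi(t_{l-1}),t_{l-1};\pi(t_l),t_l)$ over all partitions. For a maximiser, set
\[
\kappa(t)=\frac{2(1-e^\xi)^3(1-e^\eta)^3}{P(1-P)}\,\partial_u\partial_v\log P,\qquad
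\chi=\sup_{\pi(0)=\pi(\sT)=0}\Big\{\|\pi\|-\int_0^{\sT}\kappa(t)\pi(t)^2\,dt\Big\},
\]
where $\kappa$ is evaluated at the point of the maximiser with time $t$.

\begin{thm}[\textbf{Fluctuations at a non-focal point}]\label{Thm_regular}
Suppose that $\be$ is not focal. Then $N^{-1/3}(G_N-N\Omega)$ converges in distribution to $\max_i\chi_i$. Here the $\chi_i$ are the variables attached to the maximisers, built from independent landscapes, and they are almost surely finite.
\end{thm}

\begin{rem}[Product profiles]
Let $P$ be a function of $u$ times a function of $v$. By \eqref{EL} below, $\xi$ and $\eta$ are then determined up to opposite additive constants, which are fixed by $\int\sm'(\xi)\,du=\int\sm'(\eta)\,dv$. So the maximiser is unique. It has order one, since Proposition~\ref{Prop_DL} rules out \eqref{first order}. As $\kappa=0$, the limit is $\sT^{1/3}$ times a GUE Tracy--Widom variable. For $P=\alpha^2e^{-\lambda(u+v)}$ this is \cite[Theorem~2.1]{BJS26}, where $\Omega$ and $\sT^{1/3}$ are given in closed form.
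\end{rem}

\begin{rem}[An explicit focal point]
Let $\gamma=1$, $\alpha\in(0,1)$, and
\[
P=\alpha^2\exp\Big(\frac{\pi^2(1-\alpha)}{4(1+\alpha)}(u-v)^2-\beta(u-v)^4\Big)
\]
with $\beta$ large. Write a curve as $(w+d(w),w-d(w))$, $0\le w\le1$. The integrand of $J$ is at most
\[
\frac{2\alpha}{1-\alpha}-\frac{\alpha}{1-\alpha^2}\big(\dot d^{\,2}-\pi^2d^2\big)-c\,d^4 .
\]
Indeed, for $\beta=0$ and small $|d|$ this holds with $+Cd^4$ in place of $-cd^4$, and the quartic term multiplies the integrand by at most $e^{-8\beta d^4}$. For $|d|$ bounded below, the integrand tends to zero as $\beta\to\infty$. By Wirtinger's inequality the diagonal is the only maximiser, and $\Omega-\Psi(r)\ge c|r|^5$ because $|\dot d|\le1$. The curve $d=r\sin\pi w$ gives $\Omega-\Psi(r)\le Cr^4$. Hence $k=2$, and we obtain the statement in the introduction with $\Omega=2\alpha/(1-\alpha)$ and $\sigma^3=\alpha(1+\alpha)/(1-\alpha)^3$.
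\end{rem}

\begin{rem}[What is left open]
We identify $a_N-N\Omega$ only to leading order, and not to the precision of the fluctuations. For the same reason we do not determine the weights $\theta_{i,N}$ when leading maximisers of different orders tie. The strongly inhomogeneous regime of \cite{BJS26}, where $P(\bo)=1$, is not considered.
\end{rem}

\subsection*{Conventions}
We shift the lattice so that paths start at the origin, view sites as points of $N\mathcal R$, and ignore rounding errors of order one. The weight $\omega(\pi)$ of a path omits its first site, so that it is additive. This changes $G_N$ by $O_{\PP}(1)$. We write $G(p,q)$ for the largest weight of a path from $p$ to $q$, with $G(p,q)=-\infty$ if there is none. The increment of a function $F$ from $p$ to $q$ is $\Delta F$. A \emph{slab} is the region between two antidiagonals. Weights with different parameters are coupled monotonically, independently over sites. We write w.h.p.\ for ``with probability tending to one''.

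\section{The variational problem and proof of Proposition~\ref{Prop_order}}\label{S_var}

\begin{lem}\label{Lem_EL}
Let $a<b$ in both coordinates. Maximisers from $a$ to $b$ exist, are analytic, have $\dot u,\dot v>0$, and satisfy
\begin{equation}\label{EL}
d\xi/du=\partial_u\log P,\qquad d\eta/dv=\partial_v\log P .
\end{equation}
They form a $C^1$-precompact family as $(a,b)$ ranges over a compact set of such pairs. Two distinct maximisers from $a$ to $b$ meet only at $a$ and $b$, where their tangents differ.
\end{lem}

\begin{proof}
With $w=\dot u\in[0,1]$, the integrand of $J$ is $A(s,u)+2B(s,u)\sqrt{w(1-w)}$, where $A$ and $B>0$ are analytic. It is concave in $w$, so $J$ is upper semicontinuous under uniform convergence and maximisers exist.

Let $u$ be a maximiser, and let $\Lambda(s)$ be a primitive of the $u$-derivative of the integrand along it. Compare $u$ with $u+\epsilon(\tilde u-u)$, use concavity, let $\epsilon\downarrow0$ and integrate by parts. We find that $w$ maximises $\int(2B\sqrt{\tilde w(1-\tilde w)}-\Lambda\tilde w)\,ds$ among all $\tilde w$ with the same integral, $B$ and $\Lambda$ being frozen. This problem is strictly concave, and its solution is given by
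\[
B\,\frac{1-2w}{\sqrt{w(1-w)}}=\Lambda+\mathrm{const}.
\]
The constraint bounds the constant. So $w$ is Lipschitz and stays in a compact subset of $(0,1)$, locally uniformly in $(a,b)$. This gives precompactness, and shows that $u$ solves a regular analytic second-order equation. By \eqref{def g}, the derivatives of $g$ in $\dot u$, $\dot v$ and $\log\varrho$ are $\sm(\xi)$, $\sm(\eta)$ and $\sm'(\xi)\dot u$, so this equation is \eqref{EL}.

If two maximisers meet at an interior point, exchanging their tails gives maximisers, which must be smooth. The tangents therefore agree there. Two solutions with a common point and tangent coincide.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_order}]
Let $\Gamma$ be a maximiser through $\mathbf q_{r_0}$. By Lemma~\ref{Lem_EL}, its first half is the only maximiser from $\bo$ to $\mathbf q_{r_0}$, and maximisers from $\bo$ to $\mathbf q_r$ converge to it in $C^1$ as $r\to r_0$. By Jacobi's necessary condition, no interior point of $\Gamma$ is conjugate to $\bo$. The inverse function theorem now shows that, for $r$ near $r_0$, the maximiser from $\bo$ to $\mathbf q_r$ is unique, depends analytically on $r$, and satisfies
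\begin{equation}\label{Jacobi}
\partial_ru_r(s)\asymp s .
\end{equation}
The same holds for the second half, with $s$ measured from $\be$. Hence $\Psi$ is analytic near $r_0$.

Suppose that $\Psi$ is constant near $r_0$, and take the maximal interval around $r_0$ on which $\Psi=\Omega$. By upper semicontinuity its endpoint again corresponds to a maximiser. So $\Psi$ is analytic near that endpoint, which is a contradiction. Thus the global maxima of $\Psi$ are isolated and of finite even order. They form a compact set, so there are finitely many.
\end{proof}

Fix a maximiser $\Gamma$. For $r$ near $r_0$, let $\Gamma_r$ be the union of the two arcs just constructed. These curves sweep out the \emph{lens} of $\Gamma$. Each point of the lens other than $\bo,\be$ lies on exactly one $\Gamma_r$, and we call $r$ its \emph{label}. Put $\Theta=\Omega(\bo,\cdot)$ on the first half of the lens and $\Theta=-\Omega(\cdot,\be)$ on the second. For a curve through $\mathbf q_r$, the increments of $\Theta$ over the two halves add up to $\Psi(r)$.

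In what follows we treat each half separately and measure $s$ from its corner. Extend the functions $\xi_r(u)$ and $\eta_r(v)$ of \eqref{def xi} to $\R$, smoothly in all variables and with values in a compact subset of $(-\infty,0)$. Define $H_r$ and $Z_r$ on $\R^2$, vanishing at the corner, by
\[
dH_r=\sm(\xi_r)\,du+\sm(\eta_r)\,dv,\qquad dZ_r=\tfrac12\sm'(\xi_r)\,du-\tfrac12\sm'(\eta_r)\,dv .
\]

\begin{lem}\label{Lem_lens}
The quantity $|Z_r|$ is comparable to the distance from $\Gamma_r$, and
\begin{equation}\label{tangent}
|\log P(u,v)-\xi_r(u)-\eta_r(v)|\le CZ_r(u,v)^2 .
\end{equation}
There is a smooth $\varphi>0$ such that, at the point $\Gamma_{r'}(s)$,
\begin{equation}\label{calibration}
Z_r=s\,(r'-r)\,\varphi(r,r',s),\qquad |\Theta-H_r|\le CZ_r^2/s .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{def xi}, $Z_r$ vanishes on $\Gamma_r$, and its derivative along antidiagonals is bounded away from zero. By \eqref{def xi} and \eqref{EL}, the function in \eqref{tangent} vanishes on $\Gamma_r$ together with its gradient. So does $\Theta-H_r$, by \eqref{def g} and the first variation formula. Evaluated at $\Gamma_{r'}(s)$, the functions $Z_r$ and $\Theta-H_r$ are smooth in $(r,r',s)$ and vanish at $s=0$. They are therefore divisible by $s(r'-r)$ and $s(r'-r)^2$ respectively. Positivity of $\varphi$ follows from \eqref{Jacobi}.
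\end{proof}

The next lemma is a standard part of the law of large numbers; cf.\ \cite{DZ95,RT08}.

\begin{lem}\label{Lem_macro}
For each $\epsilon>0$ there is $c>0$ such that w.h.p.\ every path between the corners with weight at least $N(\Omega-c)$ stays within $\epsilon N$ of $N\Gamma$ for some maximiser $\Gamma$.
\end{lem}

\begin{proof}
Cut a path $\pi$ at antidiagonals $\delta N$ apart, and enclose each piece in a minimal rectangle with corners on a grid of mesh $\delta^4N$. On each of these boundedly many rectangles, dominate the weights by i.i.d.\ ones and apply the homogeneous law of large numbers. Since $g$ is $\frac12$-H\"older in the velocity, w.h.p.\ every path satisfies $\omega(\pi)\le N(J(\pi^\delta)+C\delta)$, where $\pi^\delta$ is the rescaled polygon through the cut points. By upper semicontinuity, $J$ is bounded away from $\Omega$ on curves at distance at least $\epsilon/2$ from every maximiser. Now take $\delta$ small.
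\end{proof}

\section{Product environments and the directed landscape}\label{S_prod}

We use the following facts from \cite{DOV22}. The Airy sheet $\cS$ is the locally uniform limit in law of rescaled Brownian LPP. Its law is invariant under diagonal shifts. It can be coupled with the parabolic Airy line ensemble $\mathcal A$ so that $\cS(0,\cdot)=\mathcal A_1$ and, for rational $x>0$, $y$ and $y'$,
\begin{equation}\label{Busemann}
\cS(x,y)-\cS(x,y')=\lim_{l\to\infty}\big(\mathcal A[o_l\to(y,1)]-\mathcal A[o_l\to(y',1)]\big),\qquad o_l=(-\sqrt{l/2x},\,l).
\end{equation}
The brackets denote last passage values across the lines. The landscape $\cL$ is characterised by continuity, independent increments in time, metric composition and rescaled Airy sheet marginals. On bounded time intervals it satisfies
\begin{equation}\label{shape}
\Big|\cL(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le\mathfrak C\,(t-s)^{1/4}\log^2(2+|x|+|y|)
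\end{equation}
with a random constant $\mathfrak C$ \cite[Corollary~10.7]{DOV22}. We set $\cL(x,s;y,s)=0$ if $x=y$, and $-\infty$ otherwise. By \eqref{shape}, this extension is upper semicontinuous. We also use $-\log(1-F_{\rm TW}(h))\sim\frac43h^{3/2}$.

A \emph{product environment} has parameters $x_iy_j$, $(i,j)\in\mathbb Z^2$, where all $x_i,y_j$ lie in a fixed compact subset of $(0,1)$. They may depend arbitrarily on a scale $n\to\infty$. Define $(H,Z,T)$ on $\mathbb Z^2$, up to additive constants, by the increments
\[
(\sm,\tfrac12\sm',\tfrac12\sm'')(\log x_i)\qquad\text{and}\qquad(\sm,-\tfrac12\sm',\tfrac12\sm'')(\log y_j)
\]
for a step into column $i$ and into row $j$, respectively. The map $(Z,T)$ is bi-Lipschitz. We introduce the \emph{chart} $\hat p=(\hat z,\hat t)=(n^{-2/3}Z,n^{-1}T)$ and put
\[
\bar G(p,q)=n^{-1/3}\big(G(p,q)-\Delta H\big),\qquad \bar S(p,q)=\bar G(p,q)+(\Delta\hat z)^2/\Delta\hat t .
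\]
The \emph{gauge change} $(x_i,y_j)\mapsto(e^{\vartheta}x_i,e^{-\vartheta}y_j)$ leaves the weights unchanged. For $|q-p|=O(n)$ and small $\vartheta$, it replaces $\Delta H$ by
\begin{equation}\label{gauge}
H_\vartheta=\Delta H+2\vartheta\,\Delta Z+\vartheta^2\Delta T+O(n|\vartheta|^3).
\end{equation}

\begin{prop}\label{Prop_DL}
Every sequence of product environments has a subsequence which can be coupled with $\cL$ so that the following hold.
\begin{enumerate}
\item[(a)] If $p_n,q_n$ are deterministic, $\hat p_n\to(x,s)$ and $\hat q_n\to(y,t)$ with $s<t$, then $\bar G(p_n,q_n)\to\cL(x,s;y,t)$ in probability.
\item[(b)] Almost surely, whenever $\hat p_n\to(x,s)$ and $\hat q_n\to(y,t)$ along a further subsequence, with $s\le t$, we have $\limsup\bar G(p_n,q_n)\le\cL(x,s;y,t)$ along it.
\end{enumerate}
The same holds jointly for countably many coupled environments, each with its own landscape.
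\end{prop}

\begin{prop}\label{Prop_tails}
The following bounds hold for large $n$, uniformly over product environments.
\begin{enumerate}
\item[(a)] Let $A$ be a set of diameter $O(n)$ on which $|\hat z|\le R$, where $R\ge1$. Then
\[
\PP\Big(\max_{A\times A}\bar G>h\Big)\le CR^2e^{-ch^{3/2}},\qquad 0\le h\le n^{2/3}.
\]
\item[(b)] Let $A,B$ have diameter $O(n^{2/3})$, with $\Delta\hat t=1+o(1)$ and $|\Delta\hat z|\le\log^2n$ on $A\times B$. Then for $\epsilon>0$, $(p,q)\in A\times B$ and $0\le h\le\log^2n$,
\[
c_\epsilon e^{-(\frac43+\epsilon)h^{3/2}}\le\PP\big(\bar S(p,q)>h\big)\le\PP\Big(\max_{A\times B}\bar S>h\Big)\le C_\epsilon e^{-(\frac43-\epsilon)h^{3/2}}.
\]
\end{enumerate}
\end{prop}

For constant parameters, Proposition~\ref{Prop_DL} is due to Dauvergne and Vir\'ag \cite{DV21}. We follow the route of \cite{DOV22,DV21} through the Airy line ensemble.

\subsection{Kernel asymptotics}

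Let $\mu(i)$ be the RSK shape of the weights in $[1,i]\times[1,m]$, so that $\mu_1(i)$ is the passage time across this rectangle. By \cite{OR03,Joh03}, the shapes form a Schur process, and the points $(i,\mu_l(i)-l)$ are determinantal with kernel
\[
K(i,a;i',a')=\frac1{(2\pi\mathrm i)^2}\oint\!\!\oint\frac{F_i(z)}{F_{i'}(w)}\frac{w^{a'}}{z^{a+1}}\frac{dz\,dw}{z-w}-\mathbf 1_{i>i'}\,\mathrm h_{a-a'}(x_{i'+1},\dots,x_i).
\]
Here $F_i(z)=\prod_{j\le m}(1-y_j/z)/\prod_{l\le i}(1-x_lz)$, the $\mathrm h_a$ are the complete symmetric polynomials, and $\max y_j<|w|<|z|<1/\max x_l$. We let $H,Z,T$ vanish at the origin, evaluate them at $(i,m)$, and assume that $i+m\asymp n$.

\begin{lem}\label{Lem_kernel}
If $\vartheta_\pm$ are small, $\vartheta_+-\vartheta_-\ge cn^{-1/3}$ and $a\ge\max H_{\vartheta_\pm}$, then
\begin{equation}\label{trace}
\PP(\mu_1(i)>a)\le C\exp\Big(-\int_{\vartheta_-}^{\vartheta_+}(a-H_\vartheta)\,d\vartheta\Big).
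\end{equation}
If row $m$ contains a site whose chart coordinates tend to $(0,1)$, then the curves $\hat z(i,m)\mapsto n^{-1/3}(\mu_l(i)-H)$, $l\ge1$, converge to $\mathcal A$ in finite-dimensional distributions.
\end{lem}

\begin{proof}
Let $\ell(z)=\log z+z^{-1}-1$. Differentiation shows that
\begin{gather*}
\log\frac{F_i(z)}{F_i(1)}=H\log z+2Z\ell(z)+\int_1^zQ\,d\ell,\\
Q(z)=\sum_{l\le i}\frac{x_l}{(1-x_l)^2}\frac{z-1}{1-x_lz}+\sum_{j\le m}\frac{y_j^2}{(1-y_j)^2}\frac{z-1}{z-y_j}.
\end{gather*}
Let $\Sigma=\{|z|\ge1:\operatorname{Re}\ell=0\}$, the image under $z\mapsto1/z$ of the Szeg\H{o} curve. It is a closed curve which meets the positive axis only at $1$ and leaves it at angles $\pm\pi/4$. Along its upper half, $\operatorname{Im}\ell$ increases. Each M\"obius map in $Q$ preserves the upper half-plane, so $\operatorname{Im}Q\ge cn\operatorname{Im}z$ there. Hence
\[
|F_i(z)z^{-H}|\le F_i(1)\,e^{-cn|z-1|^3},\qquad z\in\Sigma .
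\]
Exchanging the $x$'s and the $y$'s gives $|F_i(w)w^{-H}|\ge F_i(1)e^{cn|w-1|^3}$ on $\Sigma^{-1}$. Both bounds hold in every nearby gauge.

Take $z\in e^{\vartheta_+}\Sigma$ and $w\in e^{\vartheta_-}\Sigma^{-1}$ in
\[
\PP(\mu_1(i)>a)\le\sum_{b\ge a}K(i,b;i,b)=\frac1{(2\pi\mathrm i)^2}\oint\!\!\oint\frac{F_i(z)}{F_i(w)}\Big(\frac wz\Big)^a\frac{dz\,dw}{(z-w)^2}.
\]
Since $H_\vartheta=\partial_\vartheta\log F_i(e^\vartheta)$, the two bounds give \eqref{trace}.

For the second assertion take $\vartheta_\pm=\pm n^{-1/3}$, $z=\exp(n^{-1/3}\zeta)$ and $a=H+n^{1/3}h$. The logarithm of $z^{-a}F_i(z)/F_i(1)$ tends to $\zeta^3/3+\hat z\zeta^2-h\zeta$, and the same bounds give the majorant $Ce^{-c|\zeta|^3+C|\zeta|}$. After conjugation by $F_i(1)$, the second term of $K$ is the mass function of a sum of independent geometric variables, and the local limit theorem applies to it. So the rescaled kernel converges locally uniformly to the kernel of $\mathcal A$. With the above bound on the sums of the diagonal, this gives the joint convergence of the largest points.
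\end{proof}

In particular, $\bar G(p_n,q_n)$ converges in law to $\cL(0,0;y,t)$ whenever $\hat q_n-\hat p_n\to(y,t)$ with $t>0$. We call this the \emph{one-point limit}. It is uniform, since the sequence of environments is arbitrary.

\subsection{Proof of Propositions~\ref{Prop_DL} and~\ref{Prop_tails}}

We pass from points to sets by the familiar device of extending a path at both ends; cf.\ \cite{BSS14}.

\begin{lem}\label{Lem_back}
Suppose that $\PP(\bar G(p_-,p)<-b)\le\rho$ and $\PP(\bar G(q,q_+)<-b)\le\rho$ for all $p\in A$ and $q\in B$. Let $E_0=\{\max_{A\times B}\bar G>h\}$ and $E_2=\{\bar G(p_-,q_+)>h-2b\}$. Then $\PP(E_2)\ge(1-\rho)^2\PP(E_0)$ and $\PP(E_0\setminus E_2)\le2\rho$.
\end{lem}

\begin{proof}
Let $E_1=\{\max_A\bar G(\cdot,q_+)>h-b\}$. Order $B$ by increasing $i+j$. The event that $q$ is the first site with $\max_A\bar G(\cdot,q)>h$ is independent of $\bar G(q,q_+)$. By superadditivity, $\PP(E_1\mid E_0)\ge1-\rho$. Ordering $A$ by decreasing $i+j$ gives $\PP(E_2\mid E_1)\ge1-\rho$ in the same way.
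\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_tails}]
(a) Suppose first that $|q-p|\asymp n$ and $h\ge1$. Apply \eqref{trace} on the interval between $0$ and $\pm c\sqrt h\,n^{-1/3}$, with the sign opposite to that of $\Delta Z$. By \eqref{gauge}, $\PP(\bar G(p,q)>h)\le Ce^{-ch^{3/2}}$.

Now cut $A$ into $O(R)$ strips of unit width in $\hat z$. For each pair of strips, choose $p_-$ and $q_+$ on their continuations, one unit of $\hat t$ before and after $A$. By the one-point limit, Lemma~\ref{Lem_back} applies with $\rho=\frac12$ and a constant $b$. Summing over the pairs gives (a).

(b) By \eqref{gauge}, we have $\bar S=n^{-1/3}(G-\min_\vartheta H_\vartheta)+o(1)$. After a gauge change we may therefore assume that $\hat z=O(1)$ on $A\cup B$. Choose $p_-$ and $q_+$ with $Z=O(1)$, a small time $\epsilon'$ before $A$ and after $B$. Lemma~\ref{Lem_back} applies with $\rho=\frac12$ and $b=b(\epsilon')$. With $t=1+2\epsilon'+o(1)$ the time between them and $\vartheta_\pm=\pm\sqrt{(h-1)/t}\,n^{-1/3}$, \eqref{trace} gives
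\[
\PP(\bar G(p_-,q_+)>h)\le C\exp\big(-\tfrac43(h-1)^{3/2}t^{-1/2}\big),\qquad h\ge2 .
\]
This proves the upper bound.

For the lower bound, choose the gauge with $\Delta Z=0$ and fix a large $h_0$. Along the level line of $Z$, divide the passage from $p$ to $q$ into $j=\lfloor(h/h_0)^{3/2}\rfloor+1$ pieces of equal duration. It suffices that each piece exceed $h_0+1$ on its own scale $n/j$. By the one-point limit, these independent events have probability at least $\exp(-(\frac43+\epsilon)h_0^{3/2})$ each.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_DL}]
\emph{Step 1: moving the endpoints.} We use slow decorrelation \cite{CFP12}. In the setting of (a), let $\delta_n\to0$ with $\delta_n\gg n^{-1/3}+|\hat q_n-(y,t)|$. Let $q_n'$ be a site closest to the position with chart coordinates $(y,t-\delta_n)$. The one-point limit on the scale $\delta_nn$ gives $\bar G(q'_n,q_n)\to0$ in probability. Thus $\bar G(p_n,q_n)\ge\bar G(p_n,q'_n)+o_{\PP}(1)$. Both sides have the same limit law, so their difference tends to zero in probability. The same argument applies to $p_n$.

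Joint limit laws therefore do not depend on the choice of approximating sites. Nor do they change if we alter the $x_i$ to the right of all the $q'_n$. To study finitely many pairs of points with $s=0$ and $t=1$, we may thus assume the following: the starting sites lie in row $1$ and have $\hat z>0$; the end sites lie in row $m$; and $x_i=\frac12$ on a window of length much larger than $n^{2/3}$ around the end sites.

\emph{Step 2: the Airy sheet.} On this window, the Schur process is uniform on interlacing sequences given its boundary values. For such ensembles, one-point tightness of all curves implies tightness for locally uniform convergence \cite[Theorem~1.1]{Dim24}. So the convergence to $\mathcal A$ in Lemma~\ref{Lem_kernel} is locally uniform. Let $\cS'(x,y)$, for rational $x>0$ and $y$, be a subsequential limit of the passage times, taken jointly with $\mathcal A$.

Let $\mathsf G$ denote LPP with weights $\mu_l(i)-\mu_l(i-1)$, for paths along which $i$ increases and $l$ decreases. By the RSK isometry \cite[Theorem~1.1(i)]{DNV22}, the original passage time from $(i_0,1)$ to $(i,m)$, including its first weight, equals $\mathsf G((i_0,m),(i,1))$. Fix a point $o=(i_*,l)$ with $i_*>i_0$, and put
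\[
D(i)=\mathsf G((i_0,m),(i,1))-\mathsf G(o,(i,1)).
\]
Let $i_*\le i_1<i_2<i_3$. By planarity, the geodesic from $(i_0,m)$ to $(i_2,1)$ meets the geodesic from $o$ to $(i_1,1)$ or the one from $o$ to $(i_3,1)$. Exchanging tails gives $D(i_2)\le\max(D(i_1),D(i_3))$, that is, $D$ is quasi-convex. Let $n\to\infty$ and then use \eqref{Busemann}. It follows that $y\mapsto\cS'(x,y)-\cS(x',y)$ is quasi-convex for all rational $x,x'>0$.

This function equals $2(x-x')y+O_{\PP}(1)$ as $|y|\to\infty$. Being quasi-convex, it is non-decreasing if $x'<x$ and non-increasing if $x'>x$. Letting $x'\to x$, we see that $\cS'(x,\cdot)-\cS(x,\cdot)$ is constant. By Lemma~\ref{Lem_kernel}, both terms become stationary Airy processes after adding $(x-y)^2$. The covariance of the Airy process tends to zero \cite{PS02}, so their averages over $y=1,\dots,j$ have the same deterministic limit as $j\to\infty$. Hence $\cS'=\cS$.

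\emph{Step 3: the landscape.} Take a subsequential limit in law of $\bar G$ on a countable dense grid of points. It has independent increments and, by Step 2, rescaled Airy sheet marginals. By superadditivity, metric composition holds with an inequality. Its two sides have the same law, so it holds with equality. Thus all finite-dimensional distributions converge to those of $\cL$.

For closed dyadic squares $A,B$, consider the maximum of $\bar G(p,q)$ over $\hat p\in A$ and $\hat q\in B$. By passing to a subsequence and using Skorokhod's theorem, we may assume that these maxima converge almost surely to limits $M_{AB}\in[-\infty,\infty]$, jointly with the values at rational points. Then (a) holds.

For squares of side $\delta=2^{-j}$, let $A_-$ be the centre of $A$ moved back in time by $\delta$, and $B_+$ the centre of $B$ moved forward by $\delta$. If $A_-$ is earlier than $B_+$, then Lemma~\ref{Lem_back} and the one-point limit give
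\[
\PP\big(M_{AB}>h,\ \cL(A_-;B_+)<h-2\delta^{1/4}\big)\le2F_{\rm TW}(-c\delta^{-1/12}).
\]
This is summable over $A,B\subset[-j,j]^2$, $h\in\delta\mathbb Z\cap[-j,j]$ and $j\ge1$. The Borel--Cantelli lemma and the upper semicontinuity of $\cL$ give (b). The argument is unchanged for countably many environments.
\end{proof}

\section{Localisation of geodesics}\label{S_loc}

We return to the profile $P$ and fix a maximiser $\Gamma$. To each half of $\Gamma_r$ we attach the product environment $x_i=e^{\xi_r(i/N)}$, $y_j=e^{\eta_r(j/N)}$. Its functions $H$ and $Z$ are $NH_r$ and $NZ_r$ up to $O(1)$. By \eqref{tangent}, in its chart on a scale $n$,
\begin{equation}\label{sandwich}
n^{2/3}\,\big|\log(\varrho_{ij}/x_iy_j)\big|\le C(n/N)^2\hat z^2+o(1).
\end{equation}
For a path $\pi$, put $\bar\omega(\pi)=n^{-1/3}(\omega(\pi)-\Delta H)$ and $R(\pi)=\max_\pi|\hat z|$.

\begin{lem}\label{Lem_local}
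There are $\delta_0,c,C>0$ with the following properties. Let $\sqrt N\le n\le\delta_0N$, and consider a slab of width $\asymp n$ in one half of $N\mathcal R$.
\begin{enumerate}
\item[(a)] Let $X$ be the maximum of $\bar\omega(\pi)+cR(\pi)^2$ over paths in the slab which contain a site with $|\hat z|\le2$. Then $\PP(X>h)\le Ce^{-ch^{3/2}}$ for $0\le h\le n^{2/3}$. The same holds, for all large $n$, for the weights of any product environment.
\item[(b)] For $\epsilon>0$ and large $N$, with probability at least $1-\epsilon$ the two points of $N\Gamma_r$ on the boundary of the slab are joined by a path with $\bar\omega\ge-C_\epsilon$ and $R\le C_\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $8\le R\le Cn^{1/3}$ be dyadic, and consider paths with $R(\pi)\le R$. By \eqref{sandwich}, their weights are dominated by the product environment in which all $\log x_i$ and $\log y_j$ are raised by $C\delta_0^2R^2n^{-2/3}$. Apply Proposition~\ref{Prop_tails}(a) to this environment in the three gauges $\vartheta=0,\pm\theta Rn^{-1/3}$, with threshold $\theta^2R^2+h/3$. Here $\theta$ is a small constant.

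If $R(\pi)>R/2$, then $|\Delta\hat z|\ge R/4$ on some subpath. On that subpath use the gauge with $\vartheta\Delta Z<0$, and on the other two pieces use $\vartheta=0$. By \eqref{gauge},
\[
\bar\omega(\pi)\le h-\tfrac12\theta R^2+C(\theta^2+\delta_0^2)R^2\le h-\tfrac14\theta R^2
\]
for small $\theta$ and $\delta_0$, outside an event of probability $CR^2e^{-c(R^2+h)^{3/2}}$. Paths with $R(\pi)\le4$ need only $\vartheta=0$. Now sum over $R$. For a product environment the same proof works without the domination.

(b) Fix a large $R$, and lower all $\log x_i$ and $\log y_j$ by $C\delta_0^2R^2n^{-2/3}$. By the one-point limit and (a), the geodesic of this product environment has $|\hat z|\le R$ and $\bar\omega\ge-CR^2$ with probability close to one. On this event its weights are dominated by the true ones.
\end{proof}

Let $G^\Gamma$ be the largest weight of a path between the corners which stays within $\epsilon_1N$ of $N\Gamma$, where $\epsilon_1$ is a small constant. For such a path, let $r$ be the label of its site on the middle antidiagonal, and let $N^{2/3}D$ be its largest distance from $N\Gamma_r$.

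\begin{prop}\label{Prop_loc}
The sequence $N^{-1/3}(G^\Gamma-N\Omega)$ is bounded below in probability, and w.h.p.\ $G_N=\max_\Gamma G^\Gamma$. Moreover, there is a tight sequence $\Xi_N$ such that all the above paths satisfy
\begin{equation}\label{localisation}
N^{-1/3}\big(\omega(\pi)-N\Psi(r)\big)\le\Xi_N+C\log\big(2+N^{1/3}|r-r_0|\big)-cD^2 .
\end{equation}
\end{prop}

\begin{proof}
The first claim follows from Lemma~\ref{Lem_local}(b) along $\Gamma$. The second then follows from Lemma~\ref{Lem_macro}.

Cut each half of the rectangle into an outer slab of width $\delta_0N$ and boundedly many slabs of width $\delta_1N$, where $\delta_1\ll\delta_0$. In each slab take $n$ equal to its width. For small $\epsilon_1$, all cut points of $\pi$ lie in the lens. Let $X_{l,j}$ be the variable of Lemma~\ref{Lem_local}(a) for slab $l$ and the label $r_0+c_1jN^{-1/3}$, where $c_1$ is a small constant. Then $\max_{l,j}(X_{l,j}-\log(2+|j|))$ is tight from above.

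On each piece of $\pi$, use the label of this form closest to that of the endpoint nearer to the middle. Let $R_l$ be the resulting value of $R$. By \eqref{calibration}, replacing $H$ by $N\Theta$ changes $\bar\omega$ by $O(1)$ in an outer slab, and by $O(1+R_l^2\delta_1/\delta_0)$ in the others. The latter error is absorbed by $-cR_l^2$. Summing over the pieces, the left-hand side of \eqref{localisation} is at most
\[
O_{\PP}(1)+C\log(2+\max|j|)-c\sum_lR_l^2 .
\]
Labels of consecutive cut points differ by $O(N^{-1/3}(1+R_l))$. Hence $D\le C\sum_l(1+R_l)$ and $\max|j|\le CN^{1/3}|r-r_0|+C\sum_l(1+R_l)$, which gives \eqref{localisation}.
\end{proof}

If $\Gamma$ has order one, it follows that $G^\Gamma=N\Omega+O_{\PP}(N^{1/3})$ and that optimal paths stay within $O_{\PP}(N^{2/3})$ of $N\Gamma$. For any order $k$, optimal paths satisfy w.h.p.
\begin{equation}\label{loc focal}
D\le\log N,\qquad r\in\mathcal I:=\big\{|r-r_0|\le N^{-1/(3k)}\log N\big\}.
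\end{equation}

\section{Focal points and proof of Theorem~\ref{Thm_focal}}\label{S_focal}

\subsection{Two general lemmas}

The first lemma is a quantitative form of the classical treatment of extremes of finitely dependent sequences \cite{New64}. We use it on two different scales.

\begin{lem}\label{Lem_Poisson}
Let $(U_j)$ be a finite $1$-dependent sequence with values in $[-\infty,\infty)$. Let $y\le y'$, $\theta\in[0,1]$ and $\epsilon\le\frac1{10}$. Suppose that $\PP(U_j>y)\le\epsilon$ and
\[
|\PP(V>y')-\theta\,\PP(V>y)|\le\epsilon\,\PP(V>y)
\]
for all $V=U_j$ and $V=\max(U_{j-1},U_j)$. Then
\[
\log\PP(\max U_j\le y')=(\theta+O(\epsilon))\log\PP(\max U_j\le y).
\]
\end{lem}

\begin{proof}
Let $A_j=\{U_j>y\}$, $B_j=A_j\setminus A_{j-1}$ and $q_j=\PP(A_1^c\cap\dots\cap A_j^c)$. Since $q_{j-1}-q_j\le\epsilon q_{j-2}$, induction gives $q_j\ge(1-2\epsilon)q_{j-1}$. By $1$-dependence,
\[
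0\le q_{j-3}\PP(B_j)-(q_{j-1}-q_j)\le(q_{j-3}-q_{j-2})\PP(A_j).
\]
Hence $-\log\PP(\max U_j\le y)=\sum\PP(B_j)+O(\epsilon)\sum\PP(A_j)$, and likewise at the level $y'$. The hypothesis applies to both terms of $\PP(B_j)=\PP(A_{j-1}\cup A_j)-\PP(A_{j-1})$. Finally, $\sum\PP(A_j)\le3\sum\PP(B_j)$, because $\PP(A_j)\le\PP(B_j)+\PP(B_{j-1})+\epsilon\PP(A_j)$.
\end{proof}

\begin{lem}\label{Lem_Ehrhard}
Let $\sh\to\infty$, and let $\mathcal E$ be a non-empty compact set of triples $(z,z',h)$ with $|z|,|z'|\le\sh^3$ and $h=(1+o(1))\sh$ uniformly. Put
\[
V^*=\max_{\mathcal E}\big\{\cS(z,z')+(z-z')^2-h\big\}.
\]
For large $\sh$, this variable has no atom in $[-1,1]$, and $\PP(V^*>0)\ge e^{-2\sh^{3/2}}$. For fixed $x$, uniformly in $\mathcal E$,
\[
\PP\big(V^*>x/(2\sqrt\sh)\big)=(e^{-x}+o(1))\,\PP(V^*>0).
\]
\end{lem}

\begin{proof}
Let $\Phi$ be the standard normal distribution function. By Ehrhard's inequality \cite{Ehr83}, the function $t\mapsto\Phi^{-1}(\PP(V\le t))$ is concave whenever $V$ is the maximum of a continuous, not necessarily centred, Gaussian process on a compact set. This applies when $\cS$ is replaced by rescaled Brownian LPP. In the limit, $\psi(t)=\Phi^{-1}(\PP(V^*\le t))$ is concave.

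The bounds of Proposition~\ref{Prop_tails}(b) pass to $\cS$. A union bound over $O(\sh^6)$ unit squares gives $-\log\PP(V^*>t)\sim\frac43(\sh+t)^{3/2}$ for $|t|\le\sh/2$. Thus $\psi$ is finite on this interval, hence continuous inside it, and
\[
\sh^{-3/4}\psi(\sh\tau)\to\sqrt{8/3}\,(1+\tau)^{3/4},\qquad|\tau|\le\tfrac12 .
\]
By concavity the derivatives converge as well, so $\psi\psi'\sim2\sqrt\sh$ on $[-1,1]$. Since $\Phi'(\psi)/(1-\Phi(\psi))\sim\psi$, the derivative of $-\log\PP(V^*>t)$ on $[-1,1]$ is $(2+o(1))\sqrt\sh$.
\end{proof}

\subsection{Slabs and blocks}

Fix a maximiser $\Gamma$ of order $k\ge2$ and a large constant $\sh$. We write $o(1)$ for limits as $N\to\infty$, and $\oh$ for a deterministic quantity which tends to zero when $N\to\infty$ and then $\sh\to\infty$. The constants $c,C$ do not depend on $\sh$. Put
\[
L=\frac{k-1}{4k}\log N,\qquad n=\frac{N\sT\sh^{3/2}}L,\qquad\tau_0=(\log N)^{-6},\qquad\tau_1=(\log N)^{-1/2}.
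\]
Choose antidiagonals $\mathsf D_0,\dots,\mathsf D_M$, including the middle one, such that $\mathsf D_0$ and $\mathsf D_M$ are at distance $\tau_1N$ from the corners and $N\Gamma$ has duration $(1+o(1))n$ in each slab. Then
\begin{equation}\label{units}
M\sh^{3/2}\sim L,\qquad n^{1/3}M\sh\sim\mathfrak c\,N^{1/3}(\log N)^{2/3},\qquad\frac{n^{1/3}}{2\sqrt\sh}=\mathfrak b\Big(\frac N{\log N}\Big)^{1/3}.
\end{equation}

All labels below are $r_0+o(1)$. Since $n\ll\tau_1N$, \eqref{calibration} gives constants $\nu_l\ge c\tau_1Nn^{-2/3}$, with $\nu_{l+1}\asymp\nu_l$, with the following property. In slab $l$, let $\zeta$ be $\nu_l$ times the label. Then, in the chart of $\Gamma_r$,
\begin{equation}\label{zeta}
\hat z=(1+o(1))(\zeta-\nu_lr)+o(1),\qquad n^{-1/3}(N\Theta-H)=o(1+\hat z^2).
\end{equation}
We divide each $\mathsf D_l$ into \emph{cells} of unit length in $\zeta$, using the slab that follows it (for $\mathsf D_M$, the last slab). To each cell we assign the chart of one of its labels.

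For a path $\pi$ across a slab, let $W(\pi)=n^{-1/3}(\omega(\pi)-N\Delta\Theta)$, and let $\osc(\pi)$ be the largest deviation of $\zeta$ from its initial value. By Lemma~\ref{Lem_local}(a) and \eqref{zeta}, each cell $\mathsf c$ carries a variable $X_{\mathsf c}\ge0$, determined by the slab, such that paths starting in $\mathsf c$ satisfy
\begin{equation}\label{X}
W(\pi)\le X_{\mathsf c}-c\osc(\pi)^2,\qquad\PP(X_{\mathsf c}>h)\le Ce^{-ch^{3/2}}\quad(h\le\log N).
\end{equation}

We call a path \emph{admissible} if $\osc\le(\log N)^{9/10}$ in each slab that it crosses. Let $W(p,q)$ be the maximum of $W$ over admissible paths from $p$ to $q$. Define $S(p,q)$ in the same way as $\bar S(p,q)$, in the chart of the cell of $p$, but with the true weights and admissible paths. Then
\begin{equation}\label{WS}
W(p,q)=S(p,q)-(1+o(1))(\Delta\zeta)^2+o(1).
\end{equation}
By \eqref{sandwich}, the weights on admissible paths lie between those of two product environments whose centrings differ by $o(n^{1/3})$. So $S$ obeys the upper bound of Proposition~\ref{Prop_tails}(b) on every pair of cells. It also obeys the lower bound when $|\Delta\zeta|\le(\log N)^{2/3}$ and $h\le\log N$. Indeed, by Lemma~\ref{Lem_local}(a), the probability that a non-admissible path makes $\bar S$ positive is then at most $C\exp(-c(\log N)^{27/10})$.

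Next we remove the neighbourhoods of the corners, which all tubes share. For $p\in\mathsf D_0$, let $f(p)$ be the maximum of $n^{-1/3}(\omega(\pi)-N\Delta\Theta)$ over paths from the antidiagonal at distance $\tau_0N$ from the origin to $p$ whose labels stay within $N^{-1/3}(\log N)^8$ of that of $p$. Define $f$ on $\mathsf D_M$ symmetrically. Let $\mathsf d(r)=n^{-1/3}N(\Omega-\Psi(r))\ge0$. For $I\subset\mathcal I$, put
\[
Y_I=\max\Big\{f(p_0)+\sum_{l=1}^MW(p_{l-1},p_l)+f(p_M)-\mathsf d(r)\Big\},
\]
where $p_l\in\mathsf D_l$ and the middle site has label $r\in I$.

The labels along any path involved differ from $r$ by at most $2N^{-1/3}(\log N)^8$. Divide $\mathcal I$ into consecutive \emph{blocks} $I_j$ of length about $N^{-1/3}(\log N)^9$. Then the $Y_{I_j}$ are $1$-dependent, and their number is $N^{(k-1)/(3k)+o(1)}=e^{(\frac43+o(1))L}$. By Lemma~\ref{Lem_EL}, the families attached to different maximisers use disjoint sets of sites, so they are independent.

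\begin{lem}\label{Lem_ends}
There is $\epsilon_N\to0$ such that $\PP(\max f>\epsilon_NM)\le N^{-10}$, and $\PP(f(p)\ge-\epsilon_NM)\ge\frac12$ for each $p$. Moreover,
\[
G^\Gamma=N\Omega+n^{1/3}\big(Y_{\mathcal I}+o_{\PP}(1)\big).
\]
\end{lem}

\begin{proof}
Let $p'$ be a site of the lens at distance $\tau_0N$ from the origin. Lemma~\ref{Lem_local}, applied with the label of $p'$, gives
\begin{equation}\label{tip}
|G(\bo,p')-N\Theta(p')|\le(\tau_0N)^{1/3}\log N=o(n^{1/3})
\end{equation}
w.h.p., uniformly in $p'$. The upper bound on $G$ holds w.h.p.\ for all such $p'$ at once. The same is true at the other corner.

The optimal paths for $Y_{\mathcal I}$ and for $f(p)$ are independent of the weights within $\tau_0N$ of the corners, so \eqref{tip} applies at their endpoints. This gives the lower bound on $G^\Gamma$. It also gives
\[
\PP(f(p)>t)\le2\,\PP\big(G(\bo,p)-N\Theta(p)>n^{1/3}(t-1)\big).
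\]
By Lemma~\ref{Lem_local}(a), the right-hand side is at most $N^{-12}$ for $t=C(\tau_1N/n)^{1/3}(\log N)^{2/3}=o(M)$. The lower bound on $f(p)$ follows from Lemma~\ref{Lem_local}(b).

Now take an optimal path for $G^\Gamma$. By \eqref{loc focal} and \eqref{Jacobi}, w.h.p.\ it satisfies the constraints in the definition of $f$. By Proposition~\ref{Prop_loc} and the bounds just proved, the sum of $W$ over its pieces is at least $-M$ w.h.p. Also, w.h.p.\ all $X_{\mathsf c}$ are at most $C(\log N)^{2/3}$. Hence \eqref{X} gives $\osc^2\le C(\log N)^{5/3}$ in each slab, so the path is admissible. The upper bound on $G^\Gamma$ now follows from \eqref{tip}.
\end{proof}

\subsection{Logarithmic asymptotics}

From now on, $I$ is a block or a union of two adjacent blocks. For an admissible path from $\mathsf D_0$ to $\mathsf D_M$, we write $W_l$ and $\osc_l$ for the values on its $l$th piece, and $S_l=\max(S(p_{l-1},p_l),0)$.

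\begin{lem}\label{Lem_energy}
Let $\frac12\le\beta\le2$. There is an event $\mathcal B_\beta$, determined by the slabs, with $\PP(\mathcal B_\beta)\le e^{-(\frac43\beta-\oh)L}$, outside which every admissible path through $I$ with $\sum W_l\ge0$ satisfies
\begin{equation}\label{energy}
\sum_l\osc_l^2\le CM\sh,\qquad\sum_lS_l^{3/2}\le\beta M\sh^{3/2},\qquad\sum_lW_l\le(\beta^{2/3}+o(1))M\sh .
\end{equation}
Moreover, if $r\in I$ is the label of a middle site, then
\begin{equation}\label{lower}
\PP\big(Y_I>\beta^{2/3}M\sh-\mathsf d(r)\big)\ge e^{-(\frac43\beta+\oh)L}.
\end{equation}
\end{lem}

\begin{proof}
Up to an event of probability $N^{-10}$, we may truncate all $X_{\mathsf c}$ and $S$ at $\log N$. For a sequence of cells $(\mathsf c_0,\dots,\mathsf c_M)$ through $I$, let $d_l$ be the $\zeta$-distance between $\mathsf c_{l-1}$ and $\mathsf c_l$, and let $X_l=X_{\mathsf c_{l-1}}$. There are $e^{o(M)}$ middle cells in $I$, so
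\begin{equation}\label{entropy}
\sum_{(\mathsf c_l)}e^{-\sum_ld_l}\le C^M .
\end{equation}
The slabs are independent. By \eqref{X} and Markov's inequality, outside an event of probability $C^Me^{-4L}\le e^{-3L}$, all sequences satisfy $c\sum X_l^{3/2}\le\sum d_l+4L$. For a path with $\sum W_l\ge0$ we also have $\sum\osc_l^2\le C\sum X_l$ and $d_l\le\osc_l+C$. Together these give $\sum X_l^{3/2}\le CM\sh^{3/2}$. H\"older's inequality yields the first bound in \eqref{energy}.

Consequently $\sum d_l\le CM\sqrt\sh$. By \eqref{entropy}, only $e^{\oh L}$ sequences have this property. For each $\epsilon>0$, the maximum of $\exp((\frac43-\epsilon)S_l^{3/2})$ over a pair of cells has expectation at most $C_\epsilon$. Markov's inequality and a union bound give the second bound. The third follows from \eqref{WS} and H\"older's inequality.

For \eqref{lower}, take all $p_l$ on $N\Gamma_r$. It suffices that $f\ge-\epsilon_NM$ at both ends and that $S(p_{l-1},p_l)>\beta^{2/3}\sh+1$ for each $l$. These events are independent, and the lower bound of Proposition~\ref{Prop_tails}(b) applies.
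\end{proof}

Fix $\epsilon>0$ and take $\sh$ large. Apply \eqref{energy} with $\beta=1+\epsilon$ to all blocks. Apply \eqref{lower} with $\beta=1-\epsilon$ to every second block in $\{|r-r_0|\le N^{-1/(3k)}\}$. There are $e^{(\frac43+o(1))L}$ of the latter blocks, they are independent, and $\mathsf d=o(M)$ on them. We conclude that w.h.p.
\[
Y_{\mathcal I}=(1+\oh)M\sh,\qquad\text{and the optimal label has }\mathsf d(r)\le\epsilon(\sh)M\sh ,
\]
for some $\epsilon(\sh)\to0$. By Lemma~\ref{Lem_ends} and \eqref{units}, $(G^\Gamma-N\Omega)/(N^{1/3}(\log N)^{2/3})\to\mathfrak c$ in probability. Together with Proposition~\ref{Prop_loc}, this proves \eqref{first order}.

We call $I$ \emph{relevant} if it contains a middle site with $\mathsf d\le\epsilon(\sh)M\sh$. Let $Y^\Gamma$ be the maximum of $Y_I$ over the relevant blocks. Then $Y^\Gamma=Y_{\mathcal I}$ w.h.p.

\subsection{The ratio limit}

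\begin{prop}\label{Prop_ratio}
Let $y\sim M\sh$, fix $x\ge0$, and put $x'=x/(2\sqrt\sh)$. Then, uniformly over relevant $I$,
\[
\PP(Y_I>y+x')=(e^{-x}+\oh)\,\PP(Y_I>y).
\]
\end{prop}

\begin{proof}
Let $A=\{Y_I>y\}$. By \eqref{lower}, $\PP(A)\ge e^{-(\frac43+\oh)L}\ge N^{-1}$. Let $\mathcal F_l$ be generated by the weights outside slab $l$, and $\mathcal F$ by those outside all $M$ slabs. On $A$, fix an optimal path and put
\[
\sigma_l=\frac{S_l}{\sh},\qquad\iota_l=\frac{-\log\PP(A\mid\mathcal F_l)}{\frac43\sh^{3/2}}.
\]

\emph{Step 1: given $A$, both $\sigma_l$ and $\iota_l$ are close to one for most $l$.} Choose $\beta=1+\oh$ so that the event $\mathcal H=\mathcal B_\beta^c\cap\{\max f\le\epsilon_NM\}$ satisfies $\PP(\mathcal H^c\mid A)\le N^{-c(\sh)}$. On $A\cap\mathcal H$, \eqref{WS} and \eqref{energy} give
\begin{equation}\label{equi}
\frac1M\sum_l\sigma_l\ge1-o(1),\qquad\frac1M\sum_l\sigma_l^{3/2}\le1+\oh .
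\end{equation}
If slab $l$ is resampled, then $A$ persists as long as $S(p_{l-1},p_l)$ does not decrease. By \eqref{energy}, the lower bound on the tail of $S$ applies to this pair of sites. Therefore
\begin{equation}\label{iota upper}
\iota_l\le(1+\oh)\,\sigma_l^{3/2}+\oh\qquad\text{on }A\cap\mathcal H .
\end{equation}

For the opposite direction we use the subadditivity of entropy for product measures \cite[Theorem~4.10]{BLM13}. Applied to $\mathbf 1_A$ conditionally on $\mathcal F$, it states that
\[
\E\big[-\log\PP(A\mid\mathcal F)\,\big|\,A\big]\le\sum_l\E\big[-\log\PP(A\mid\mathcal F_l)\,\big|\,A\big].
\]
On $\{\max f\le\epsilon_NM\}$, the event $A$ implies $\mathcal B_{\beta'}$ for every fixed $\beta'<1$. The left-hand side is thus at least $(\frac43-\oh)L$. Also, $\PP(A\cap\{\PP(A\mid\mathcal F_l)\le t\})\le t$, which gives $\E[\iota_l^2\mid A]\le C\log^2N$. So the contribution of $\mathcal H^c$ is negligible, and
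\begin{equation}\label{iota lower}
\frac1M\sum_l\E[\iota_l\mathbf 1_{\mathcal H}\mid A]\ge1-\oh .
\end{equation}

By \eqref{equi}, the non-negative quantity $\sigma_l^{3/2}-1-\frac32(\sigma_l-1)$ has average $\oh$. By \eqref{equi} and \eqref{iota lower}, so does the expected difference between the two sides of \eqref{iota upper}. Using also the first bound in \eqref{energy}, we find a deterministic $l$ and $\epsilon=\oh$ such that the event
\[
\mathcal T=\{\sigma_l\le1+\epsilon,\ \ \iota_l\ge1-\epsilon,\ \ \osc_l\le\sh\}
\]
satisfies $\PP(\mathcal T^c\mid A)\le\epsilon$.

\emph{Step 2: resampling slab $l$.} We can write
\[
Y_I-y=\max_{p,q}\{S(p,q)-h(p,q)\},
\]
where $(p,q)\in\mathsf D_{l-1}\times\mathsf D_l$ and $h$ is $\mathcal F_l$-measurable. Let $E$ be the set of pairs with $|\Delta\zeta|\le\sh$ and $h(p,q)\le(1+\epsilon)\sh$. Let $U$ be the same maximum, restricted to $E$ and to paths with $\osc\le\sh^2$ in slab $l$. Then $U\le Y_I-y$, with equality on $A\cap\mathcal T$. The event $\mathcal K=\{\iota_l\ge1-\epsilon\}$ belongs to $\mathcal F_l$, and for all $t\ge0$,
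\[
0\le\PP(Y_I>y+t)-\PP(\mathcal K\cap\{U>t\})\le\epsilon\,\PP(A).
\]
It therefore suffices to show that, on $\mathcal K$,
\begin{equation}\label{conditional ratio}
\PP(U>x'\mid\mathcal F_l)=(e^{-x}+\oh)\,\PP(U>0\mid\mathcal F_l).
\end{equation}

Condition on $\mathcal F_l$ and assume $\mathcal K$. Each event $\{S(p,q)>h(p,q)\}$ implies $A$, so it has probability at most $\exp(-\frac43(1-\epsilon)\sh^{3/2})$. The lower bound on the tail of $S$ then forces $h=(1+\oh)\sh$ on $E$.

Split $E$ according to the interval of length $3\sh^2$ that contains $\zeta(p)$. This writes $U=\max U_j$ with a $1$-dependent sequence $(U_j)$. Let $V$ be $U_j$ or $\max(U_{j-1},U_j)$, and suppose that the corresponding part of $E$ is non-empty. We claim that
\begin{equation}\label{window ratio}
\PP(V>x')=(e^{-x}+\oh)\,\PP(V>0)
\end{equation}
uniformly in all the data.

To see this, fix $\sh$ and take any sequence of data as $N\to\infty$. The sites involved have $\zeta$ in an interval of bounded length. By \eqref{zeta} and \eqref{WS}, we may use a single chart, at the cost of an error $o(1)$. Along a subsequence, the sets of triples $(\hat z(p),\hat z(q),h(p,q))$ converge in the Hausdorff metric to a set $\mathcal E$ as in Lemma~\ref{Lem_Ehrhard}.

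The variable $V$ lies between its analogues in two product environments. In either of them, by Lemma~\ref{Lem_local}(a), dropping the restriction $\osc\le\sh^2$ changes the probability of exceeding a non-negative level by at most $C\sh^2e^{-c\sh^6}$. Without the restriction, both analogues converge in law to $V^*$. Here Proposition~\ref{Prop_DL}(b) gives the upper bound, and part (a), applied to finitely many pairs, gives the lower bound. Since $\PP(V^*>0)\ge e^{-2\sh^{3/2}}$, Lemma~\ref{Lem_Ehrhard} gives \eqref{window ratio}.

Finally, $\PP(U>0\mid\mathcal F_l)\le\PP(A\mid\mathcal F_l)=\oh$ on $\mathcal K$. So Lemma~\ref{Lem_Poisson} turns \eqref{window ratio} into \eqref{conditional ratio}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_focal}]
We have already proved \eqref{first order}. It implies that $a_N-N\Omega\sim\mathfrak c_*N^{1/3}(\log N)^{2/3}$. Let $b_N=(N/\log N)^{1/3}$. For each leading maximiser $\Gamma_i$, put $\widetilde G_i=N\Omega+n_i^{1/3}Y^{\Gamma_i}$ and
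\[
\Lambda_i(x)=-\log\PP(\widetilde G_i\le a_N+xb_N).
\]
The $\widetilde G_i$ are independent. By Proposition~\ref{Prop_loc}, Lemma~\ref{Lem_ends} and the first-order asymptotics of each $G^\Gamma$,
\begin{equation}\label{final max}
G_N=\max_i\widetilde G_i+o_{\PP}(b_N).
\end{equation}

By Lemmas~\ref{Lem_ends} and~\ref{Lem_energy}, a single block exceeds a level $y\sim M\sh$ with probability $o(1)$. So Proposition~\ref{Prop_ratio}, Lemma~\ref{Lem_Poisson} and \eqref{units} give, for every fixed $x\in\R$,
\[
\Lambda_i(x)=\big(e^{-x/\mathfrak b_i}+\oh\big)\Lambda_i(0).
\]
By \eqref{final max} and the definition of $a_N$, for every $x>0$ we have $\sum_i\Lambda_i(x)\le1+o(1)$ and $\sum_i\Lambda_i(-x)\ge1-o(1)$. Hence $\sum_i\Lambda_i(0)=1+\oh$.

With $\theta_{i,N}$ proportional to $\Lambda_i(0)$, we obtain \eqref{Gumbel general} with an error $\oh$. Its left-hand side does not depend on $\sh$, so a diagonal argument gives \eqref{Gumbel general}. Leading maximisers of the same order have the same $\sT$, and hence the same $\mathfrak b$. This gives \eqref{Gumbel}.
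\end{proof}

\section{Non-focal points and proof of Theorem~\ref{Thm_regular}}\label{S_reg}

In a tube of width $N^{2/3}$, the parameters differ from a product by $O(N^{-2/3})$. The next lemma will show that a constant perturbation of this size changes the limiting landscape only by a deterministic term.

\begin{lem}\label{Lem_rigid}
Let $\cL,\cL'$ be directed landscapes on a time interval. Suppose that the pair has independent increments, and that $\cL\le\cL'+C(t-s)$ at all points $(x,s;y,t)$. Then $\cL=\cL'$.
\end{lem}

\begin{proof}
Fix $(x,s;y,t)$ and divide $[s,t]$ evenly at $t_0,\dots,t_m$. Let
\[
Y_l=\max_z\{\cL'(x,s;z,t_l)+\cL(z,t_l;y,t)\}.
\]
These variables are integrable, and $Y_l-Y_{l-1}\ge-C'/m$. Hence $\sum|Y_l-Y_{l-1}|\le Y_m-Y_0+2C'$. Given both landscapes outside $(t_{l-1},t_l)$, the variables $Y_l$ and $Y_{l-1}$ have the same law.

Let $\phi=\arctan(Y_m-Y_0)$. Define $\phi_l$ in the same way, with $\cL(x,s;y,t)$ replaced by $\max_z\{\cL(x,s;z,t_{l-1})+\cL(z,t_l;y,t)\}$, and likewise for $\cL'$. Then $\E[\phi_l(Y_l-Y_{l-1})]=0$. By continuity and \eqref{shape}, $\max_l|\phi-\phi_l|\to0$ almost surely as $m\to\infty$. Therefore
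\[
\E[\phi\,(Y_m-Y_0)]\le\E\Big[\max_l|\phi-\phi_l|\,(Y_m-Y_0+2C')\Big]\to0 .
\]
Since $Y_m-Y_0=(\cL'-\cL)(x,s;y,t)$ does not depend on $m$, it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_regular}]
Fix a maximiser $\Gamma$. We use the product environment of the whole curve, on the scale $n=N$. Define $\tau(t)$ by $d\tau=\sm'(\xi)\,du$ along $\Gamma$, so that $\tau'=(1-e^\xi)(1-e^\eta)/(1-P)$. The mixed derivative of $Z^2$ on $\Gamma$ is $-\frac12\sm'(\xi)\sm'(\eta)$. So Taylor's formula refines \eqref{sandwich} to
\begin{equation}\label{potential}
N^{2/3}\log(\varrho_{ij}/x_iy_j)=V(\hat z,\hat t)+o(1),\qquad V(z,t)=-\kappa(t)z^2/\tau'(t),
\end{equation}
for bounded $\hat z$.

For rational $a$, let $\omega^a$ be the product environment in which $\log x_i$ and $\log y_j$ are raised by $\frac12aN^{-2/3}$. This changes the chart by $o(1)$ and $N^{-1/3}\Delta H$ by $a\,\Delta\tau+o(1)$. Apply Proposition~\ref{Prop_DL} to all these environments, for all maximisers at once. Centred by the unperturbed $H$, the passage times of $\omega^a$ converge to $\cL^a+a\,\Delta\tau$, where $\cL^a$ is a directed landscape. These limits increase with $a$ and jointly have independent increments. By Lemma~\ref{Lem_rigid}, all $\cL^a$ equal one landscape $\cL$.

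Along a further subsequence, the convergence in Proposition~\ref{Prop_DL}(a) is almost sure at fixed representatives of the rational points and at the corners. Put $\mathcal J(\pi)=\|\pi\|-\int\kappa\pi^2$.

\emph{Upper bound.} Let $\pi_N$ be paths between the corners with $|\hat z|\le K$ and $\bar\omega(\pi_N)$ bounded below. Along a subsequence, their images in the chart converge in the Hausdorff metric. Suppose that the limit contains two different points with the same time. Cut $\pi_N$ at corresponding sites and dominate the three pieces by $\omega^a$ with $a$ large. Then Proposition~\ref{Prop_DL}(b) gives $\bar\omega(\pi_N)\to-\infty$, a contradiction. So the limit is the graph of a continuous path $\pi$.

Given a partition of $[0,\sT]$, dominate each piece of $\pi_N$ by $\omega^{a_l}$, with $a_l$ just above the maximum of $V$ on the corresponding piece of $\pi$. This is possible by \eqref{potential}. Applying Proposition~\ref{Prop_DL}(b) and refining the partition, we get $\limsup\bar\omega(\pi_N)\le\mathcal J(\pi)$.

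\emph{Lower bound.} Let $\pi$ be a path from $(0,0)$ to $(0,\sT)$ with $\|\pi\|>-\infty$, and let $\epsilon>0$. Since $\cL$ is bounded above on bounded sets, its values between points of $\pi$ are bounded below. Take a fine partition. Move its interior points on $\pi$ to rational points $w_l$, so slightly that the values $\cL(w_{l-1};w_l)$ change by at most $\epsilon$ in total. Join the corresponding sites by geodesics of $\omega^{a_l}$, with $a_l$ just below the minimum of $V$ on the $2\epsilon$-neighbourhood of $w_l$.

If the $l$th geodesic left this neighbourhood for infinitely many $N$, then Proposition~\ref{Prop_DL} would give a point $w$, at an intermediate time and at horizontal distance $\epsilon$ from $w_l$, with $\cL(w_{l-1};w)+\cL(w;w_l)\ge\cL(w_{l-1};w_l)$. For a fine partition this contradicts \eqref{shape}. So the true weights eventually dominate along these geodesics. Their concatenation $\pi_N$ stays within $O(\epsilon)$ of $\pi$, and $\liminf\bar\omega(\pi_N)\ge\mathcal J(\pi)-O(\epsilon)$.

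\emph{Conclusion.} Let $\chi^K$ be the supremum of $\mathcal J$ over paths with $|\pi|\le K$. We have shown that all limit points of the centred passage time in the tube $|\hat z|\le K$ lie between $\chi^{K-1}$ and $\chi^K$. Let $K\to\infty$ and use Proposition~\ref{Prop_loc}. It follows that $\chi$ is finite and that $N^{-1/3}(G^\Gamma-N\Omega)\to\chi$ in probability.

By Lemma~\ref{Lem_local}(a), the values of $\cL$ at times in $(0,\sT)$ are limits of passage times restricted to within $N^{3/4}$ of $N\Gamma$. Different maximisers meet only at the corners, so their landscapes are independent. Since $G_N=\max_\Gamma G^\Gamma$ w.h.p., and the initial subsequence was arbitrary, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLR20} G. Barraquand, P. Le Doussal and A. Rosso, \emph{Stochastic growth in time-dependent environments}, Phys. Rev. E \textbf{101} (2020), 040101.

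\bibitem{BB24} R. Basu and S. Bhattacharjee, \emph{Limit theorems for extrema of Airy processes}, preprint, 2024.

\bibitem{BSS14} R. Basu, V. Sidoravicius and A. Sly, \emph{Last passage percolation with a defect line and the solution of the slow bond problem}, arXiv:1408.3464.

\bibitem{BP08} A. Borodin and S. P\'ech\'e, \emph{Airy kernel with two sets of parameters in directed percolation and random matrix theory}, J. Stat. Phys. \textbf{132} (2008), 275--290.

\bibitem{BLM13} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{BJS26} S.-S. Byun, Y.-G. Jung and N. Simm, \emph{Inhomogeneous geometric last passage percolation and the $q$-deformed Jacobi unitary ensemble}, arXiv:2610.38646.

\bibitem{Cal15} J. Calder, \emph{Directed last passage percolation with discontinuous weights}, J. Stat. Phys. \textbf{158} (2015), 903--949.

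\bibitem{CFP12} I. Corwin, P. L. Ferrari and S. P\'ech\'e, \emph{Universality of slow decorrelation in KPZ growth}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{48} (2012), 134--150.

\bibitem{DNV22} D. Dauvergne, M. Nica and B. Vir\'ag, \emph{RSK in last passage percolation: a unified approach}, Probab. Surv. \textbf{19} (2022), 65--112.

\bibitem{DOV22} D. Dauvergne, J. Ortmann and B. Vir\'ag, \emph{The directed landscape}, Acta Math. \textbf{229} (2022), 201--285.

\bibitem{DV21} D. Dauvergne and B. Vir\'ag, \emph{The scaling limit of the longest increasing subsequence}, arXiv:2104.08210.

\bibitem{DZ95} J.-D. Deuschel and O. Zeitouni, \emph{Limiting curves for i.i.d.\ records}, Ann. Probab. \textbf{23} (1995), 852--878.

\bibitem{Dim24} E. Dimitrov, \emph{Tightness for interlacing geometric random walk bridges}, arXiv:2410.23899.

\bibitem{Ehr83} A. Ehrhard, \emph{Sym\'etrisation dans l'espace de Gauss}, Math. Scand. \textbf{53} (1983), 281--301.

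\bibitem{Em16} E. Emrah, \emph{Limit shape and fluctuations for exactly solvable inhomogeneous corner growth models}, arXiv:1612.08521.

\bibitem{Joh00} K. Johansson, \emph{Shape fluctuations and random matrices}, Comm. Math. Phys. \textbf{209} (2000), 437--476.

\bibitem{Joh03} K. Johansson, \emph{Discrete polynuclear growth and determinantal processes}, Comm. Math. Phys. \textbf{242} (2003), 277--329.

\bibitem{New64} G. F. Newell, \emph{Asymptotic extremes for $m$-dependent random variables}, Ann. Math. Statist. \textbf{35} (1964), 1322--1325.

\bibitem{OR03} A. Okounkov and N. Reshetikhin, \emph{Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram}, J. Amer. Math. Soc. \textbf{16} (2003), 581--603.

\bibitem{PV18} G. Paouris and P. Valettas, \emph{A Gaussian small deviation inequality for convex functions}, Ann. Probab. \textbf{46} (2018), 1441--1454.

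\bibitem{PS02} M. Pr\"ahofer and H. Spohn, \emph{Scale invariance of the PNG droplet and the Airy process}, J. Stat. Phys. \textbf{108} (2002), 1071--1106.

\bibitem{RT08} L. T. Rolla and A. Q. Teixeira, \emph{Last passage percolation in macroscopically inhomogeneous media}, Electron. Commun. Probab. \textbf{13} (2008), 131--139.

\end{thebibliography}

\end{document}
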